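\documentclass[10pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{restated}[1]{\par\medskip\noindent\textbf{Theorem \ref{#1}.}\itshape}{\par\medskip}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Ehr}{Ehr}
\DeclareMathOperator{\nvol}{nvol}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\Perm}{Perm}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
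\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{\textsf{The equivariant volumes of lattice polytopes:\\ Stapledon's integrality and permutation conjectures}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We settle Stapledon's two conjectures on the equivariant volume $H^*(1)$ of a lattice polytope with a finite group action. Its values are always positive integers, as conjectured. It need not be a permutation character when $H^*(t)$ is effective, contrary to the second conjecture. However, it is a difference of permutation characters whenever $H^*(t)$ is a polynomial, and it is a permutation character whenever the polytope has an invariant nondegenerate Laurent polynomial or an invariant regular lattice triangulation.
\end{abstract}

\section{Introduction}

Let $G$ be a finite group acting linearly on a lattice $L\cong\Z^{d+1}$ and preserving a surjective \emph{height} homomorphism $\hgt:L\to\Z$. A \emph{$G$-polytope} is a $G$-invariant $d$-dimensional polytope $P\subset L_\R$ whose vertices are lattice points of height $1$. The group permutes the lattice points of each dilate $kP$. If $\chi_{kP}$ is the resulting permutation character, Stapledon's \emph{equivariant $H^*$-series} \cite{Sta11} is determined by
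\[
\Ehr_P(t;g):=\sum_{k\geq 0}\chi_{kP}(g)\,t^k=\frac{H^*_P(t;g)}{\det(1-tg\mid L)}\qquad\text{for } g\in G.
\]
The coefficients of $H^*_P(t)$ are virtual characters of $G$. The series is \emph{effective} if they are all characters of representations, and in that case it is a polynomial.

\begin{definition}
The \emph{equivariant volume} of $P$ is the class function $\nu_P(g)=H^*_P(1;g)$.
\end{definition}

This makes sense for every $P$, since the rational function $H^*_P(t;g)$ has no pole at $t=1$. Up to an explicit factor, $\nu_P(g)$ is the volume of the rational polytope $P^g$ of points of $P$ fixed by $g$. For the permutahedron, these volumes were found by Ardila, Schindler, and Vindas-Mel\'endez \cite{ASV}.

Stapledon ended \cite{Sta11} with four conjectures. Two concern the coefficients of $H^*_P(t)$, and have been disproved: Conjecture 12.1 by Santos and Stapledon \cite[Theorem 1.2]{EKS} and, in its weaker form, by Clarke \cite{Clarke}; and Conjecture 12.4 by Stapledon \cite{Sta23}. The other two concern the equivariant volume:
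\begin{itemize}
\item (Integrality \cite[Conjecture 12.3]{Sta11}) Every value of $\nu_P$ is a nonnegative integer.
\item (Permutation \cite[Conjecture 12.2]{Sta11}) If $H^*_P(t)$ is effective, then $\nu_P$ is a permutation character.
\end{itemize}
They were known for particular families, including simplices and cubes \cite{Sta11}, permutahedra \cite{ASuV}, and hypersimplices \cite{CK}. We prove the first and disprove the second.

\begin{theorem}\label{thm:integer}
For every $G$-polytope $P$ and every $g\in G$, the value $\nu_P(g)$ equals the positive integer $v_{\langle g\rangle}(P)$ defined in \eqref{eq:marks} below.
\end{theorem}

\begin{theorem}\label{thm:counter}
There are a group $G$ of order $12$ and a $G$-polytope $P$ of dimension $11$ such that $H^*_P(t)$ is effective, but no positive multiple of $\nu_P$ is a permutation character.
\end{theorem}

Two general theorems take the place of the permutation conjecture. The first has a weaker hypothesis than the conjecture, and shows that the only obstruction is one of positivity.

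\begin{theorem}\label{thm:virtual}
If $H^*_P(t)$ is a polynomial, then $\nu_P$ is a difference of two permutation characters.
\end{theorem}

For the second, let $C$ be the cone over $P$, and let $S=\C[C\cap L]$ be the Ehrhart ring, graded by height. An \emph{equivariant system of parameters} for $P$ is a subrepresentation $U\subseteq S_1$, isomorphic to $L_\C$, such that $S/US$ is finite-dimensional.

\begin{theorem}\label{thm:perm}
If $P$ has an equivariant system of parameters, there is a finite $G$-set $Y$ such that $|Y^K|=v_K(P)$ for every subgroup $K\leq G$. In particular, $\nu_P$ is the permutation character of $Y$.
\end{theorem}

Stapledon showed that an equivariant system of parameters exists under each of the following conditions \cite[Theorems 1.4 and 1.5]{Sta23}. The first is the one that he originally expected to be equivalent to effectiveness.

\begin{corollary}\label{cor:perm}
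The equivariant volume $\nu_P$ is a permutation character if
\begin{enumerate}
\item some $G$-invariant Laurent polynomial is nondegenerate with respect to $P$, or
\item $P$ has a $G$-invariant regular lattice triangulation, or
\item $P$ is the $k$th dilate of a $G$-polytope, where $k$ is a multiple of $|G|$.
\end{enumerate}
\end{corollary}

The result closest to Theorem \ref{thm:perm} is due to Gui, Qin, Shen, and Xiong \cite{GQSX}. Addressing a question of Stanley, they proved that the cohomology of a smooth projective toric variety is a permutation representation of any finite group of symmetries of its fan. Our proof shares with theirs the idea of perturbing an invariant system of equations until its solutions are simple; see also Roberts's work on invariant Morse approximations \cite{Roberts}. Here the equations live on a singular variety and need not come from a potential. We also show that their theorem becomes false if ``projective'' is replaced by ``complete''.

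\subsection{Normalizing the volumes of fixed polytopes}

Let $K$ be a subgroup of $G$, and let $\pi_K=\frac1{|K|}\sum_{g\in K}g$ be the projection of $L_\R$ onto its fixed subspace $L_\R^K$. By convexity, the fixed polytope $P^K=P\cap L_\R^K$ equals $\pi_K(P)$. Its vertices need not lie in $L^K$, but they do lie in the finer lattice $\pi_K(L)$. We write $\nvol(P^K)$ for its volume, scaled so that a unimodular simplex of this finer lattice has volume $1$. This is a positive integer. If $r$ is the rank of $L^K$, Ehrhart's theorem gives
\begin{equation}\label{eq:nvol}
\nvol(P^K)=\lim_{t\to1^-}(1-t)^r\sum_{u\in C\cap\pi_K(L)}t^{\hgt(u)}.
\end{equation}

The group of \emph{coinvariants} is $L_K=L/\sum_{g\in K}(1-g)L$. The map $\pi_K$ induces a surjection $L_K\to\pi_K(L)$, whose kernel is the torsion subgroup $\tors L_K$. We define
\begin{equation}\label{eq:marks}
v_K(P):=|\tors L_K|\cdot\nvol(P^K).
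\end{equation}

\subsection{Notation}

We write $X^g$ and $X^K$ for the sets of points of $X$ fixed by an element $g$ or a subgroup $K$. The \emph{permutation character} of a finite $G$-set $Y$ is $g\mapsto|Y^g|$, and $\Perm(G)$ is the ring of differences of permutation characters. We let $\Z_p$ be the ring of $p$-adic integers.

\subsection{Organization}

Sections \ref{sec:integer}, \ref{sec:counter}, \ref{sec:virtual}, and \ref{sec:perm} prove Theorems \ref{thm:integer}, \ref{thm:counter}, \ref{thm:virtual}, and \ref{thm:perm}, respectively. The last three can be read in any order. Section \ref{sec:closing} treats the permutahedron, constructs the toric variety mentioned above, and lists two questions that remain open.

\section{Equivariant volumes are integers}\label{sec:integer}

Fix $g\in G$. In this section $K=\langle g\rangle$, $\pi=\pi_K$, and $r$ is the rank of $L^g$. Measuring $P^g$ against $L^g$ rather than $\pi(L)$ introduces the denominator $[\pi(L):L^g]$. The next lemma will cancel it.

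\begin{lemma}\label{lem:index}
We have $\det(1-g\mid L/L^g)=|\tors L_K|\cdot[\pi(L):L^g]$.
\end{lemma}

\begin{proof}
The eigenvalues of $g$ on the lattice $L/L^g$ are roots of unity different from $1$, and they are closed under conjugation. So the determinant is positive, and it equals the order of the cokernel
\[
L/\big(L^g+(1-g)L\big)=\operatorname{coker}(L^g\to L_K).
\]
The composite $L^g\to L_K\to\pi(L)$ is the inclusion, so the image of $L^g$ meets $\tors L_K$ trivially. The cokernel therefore contains a copy of $\tors L_K$, with quotient $\pi(L)/L^g$.
\end{proof}

\begin{restated}{thm:integer}
For every $G$-polytope $P$ and every $g\in G$, we have $\nu_P(g)=v_{\langle g\rangle}(P)$.
\end{restated}

\begin{proof}
Let $\Lambda$ be any lattice of full rank in $L_\R^g$. Putting $t=e^{-s}$ and recognizing a Riemann sum, we get
\[
\lim_{t\to1^-}(1-t)^r\sum_{u\in C\cap\Lambda}t^{\hgt(u)}=\frac{1}{\operatorname{covol}(\Lambda)}\int_{C^g}e^{-\hgt(x)}\,dx.
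\]
Comparing the cases $\Lambda=L^g$ and $\Lambda=\pi(L)$, and using \eqref{eq:nvol}, we find that
\[
\lim_{t\to1^-}(1-t)^r\Ehr_P(t;g)=\frac{\nvol(P^g)}{[\pi(L):L^g]}.
\]
On the other hand,
\begin{equation}\label{eq:split}
H^*_P(t;g)=\det(1-tg\mid L/L^g)\cdot(1-t)^r\Ehr_P(t;g).
\end{equation}
Letting $t\to1$ and applying Lemma \ref{lem:index} gives $\nu_P(g)=|\tors L_K|\cdot\nvol(P^g)$.
\end{proof}

\section{A counterexample to the permutation conjecture}\label{sec:counter}

The \emph{join} of $G$-polytopes $P$ and $P'$, in lattices $L$ and $L'$, is
\[
P*P'=\conv\big((P\times 0)\cup(0\times P')\big).
\]
It is a $G$-polytope in $L\oplus L'$, where heights are added. Its cone is the product of the two cones, so
\begin{equation}\label{eq:join}
H^*_{P*P'}(t)=H^*_P(t)\,H^*_{P'}(t).
\end{equation}
Our example is a join of three $3$-dimensional polytopes. The first has fixed polytopes that are too large to come from a group action on a set. The second cancels the poles of the $H^*$-series of the first. The third restores effectiveness, without changing the values of the equivariant volume that matter.

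Throughout this section,
\[
G=\langle a,b\mid a^3=b^4=1,\ bab^{-1}=a^{-1}\rangle.
\]
This group has order $12$, and $c=b^2$ is central. We identify $G/\langle c\rangle$ with $S_3$ by $a\mapsto(123)$ and $b\mapsto(12)$. Let $\varepsilon$ and $\theta$ be the sign character and the irreducible character of degree $2$ of $S_3$, and let $\rho$ be the regular character of $G/\langle a\rangle\cong\Z/4$. We regard all three as characters of $G$. Since $\varepsilon$ is a linear character that is trivial on $a$,
\begin{equation}\label{eq:rho}
\rho\,\varepsilon=\rho,\qquad\text{and}\qquad\rho-\varepsilon\text{ is a character.}
\end{equation}

\subsection{The three factors}

Let $P_1=\conv(e_1,e_2,e_3)\times[0,1]$ be the triangular prism in $\Z^3\oplus\Z$, with height $x_1+x_2+x_3$. The group $G$ acts through $S_3$, by permuting the first three coordinates.

\begin{lemma}\label{lem:prism}
The values of $H^*_{P_1}(t)$ at the identity, a transposition, and a $3$-cycle are
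\[
1+2t,\qquad\frac{1+t+2t^2}{1+t},\qquad\frac{1+2t^3}{1+t+t^2}.
\]
\end{lemma}

\begin{proof}
Let $g\in S_3$ have cycle lengths $l_1,\ldots,l_m$, and let $f(t)=\prod_i(1-t^{l_i})^{-1}$. The coefficient of $t^k$ in $f$ counts the fixed lattice points in the $k$th dilate of the triangle. Each gives $k+1$ fixed lattice points of $kP_1$, so $\Ehr_{P_1}(t;g)=f+tf'$. Multiplying by $\det(1-tg\mid\Z^3\oplus\Z)=(1-t)/f$ gives
\[
H^*_{P_1}(t;g)=(1-t)\Big(1+\sum_{i=1}^m\frac{l_i\,t^{l_i}}{1-t^{l_i}}\Big).
\]
Now substitute the cycle types $(1,1,1)$, $(2,1)$, and $(3)$.
\end{proof}

Let $P_2$ be the bipyramid $\conv(e_1,\,e_2,\,-e_1-e_2,\,e_3,\,-e_3)\times\{1\}$ in $\Z^3\oplus\Z$, where the height is the last coordinate and $G$ acts trivially.

\begin{lemma}\label{lem:A}
The series $H^*_{P_1*P_2}(t)$ equals the polynomial
\[
A(t)=1+(2+\theta)t+(3+2\theta-\varepsilon)t^2+(3+\theta)t^3+2t^4.
\]
\end{lemma}

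\begin{proof}
Coning the boundary of $P_2$ from its interior lattice point gives a unimodular triangulation. Hence $H^*_{P_2}(t)$ is the $h$-polynomial of the boundary, which is $(1+t)(1+t+t^2)$. By \eqref{eq:join} and Lemma \ref{lem:prism} we obtain the following table.
\[
\begin{array}{c|rr|l}
g&\varepsilon&\theta&H^*_{P_1*P_2}(t;g)\\\hline
\mathrm{id}&1&2&1+4t+6t^2+5t^3+2t^4\\
(12)&-1&0&1+2t+4t^2+3t^3+2t^4\\
(123)&1&-1&1+t+2t^3+2t^4
\end{array}
\]
Each row agrees with $A(t)$.
\end{proof}

Finally, let $P_3$ be the tetrahedron $\conv(e_1,e_2,e_3,e_4)$ in the lattice
\[
\Z^4+\Z w,\qquad w=\tfrac15(1,2,4,3),
\]
where the height is the sum of the coordinates. The four cyclic shifts of $w$ are congruent to $w,2w,4w,3w$ modulo $\Z^4$. So we get an action of $G$ on this lattice by letting $a$ act trivially and $b$ shift the coordinates cyclically.

\begin{lemma}\label{lem:tetra}
We have $H^*_{P_3}(t)=1+\rho\,t^2$.
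\end{lemma}

\begin{proof}
Each lattice point of the cone $\R_{\geq0}^4$ is uniquely the sum of a point of $\N^4$ and a lattice point of $[0,1)^4$, and this decomposition is equivariant. The $g$-fixed points of $\N^4$ have generating function $1/\det(1-tg)$. The lattice points of $[0,1)^4$ are the origin and the four cyclic shifts of $w$. The shifts have height $2$, and $G/\langle a\rangle$ permutes them simply transitively.
\end{proof}

\subsection{Their join}

\begin{restated}{thm:counter}
The $G$-polytope $P=P_1*P_2*P_3$ has dimension $11$ and $H^*_P(t)$ is effective, but no positive multiple of $\nu_P$ is a permutation character.
\end{restated}

\begin{proof}
The lattice has rank $12$, so $\dim P=11$. By \eqref{eq:join} and Lemmas \ref{lem:A} and \ref{lem:tetra}, we have $H^*_P(t)=A(t)(1+\rho t^2)$. Using $\rho\varepsilon=\rho$, this is
\begin{align*}
1+(2+\theta)t&+\big(3+2\theta+(\rho-\varepsilon)\big)t^2+\big(3+\theta+\rho(2+\theta)\big)t^3\\
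&+\big(2+\rho(2+2\theta)\big)t^4+\rho(3+\theta)t^5+2\rho\,t^6,
\end{align*}
which is effective by \eqref{eq:rho}.

The character $\rho$ vanishes outside $\langle a\rangle$, so $\nu_P$ agrees with $A(1)$ there. The table in Lemma \ref{lem:A} gives
\[
\nu_P(c)=18,\qquad\nu_P(b)=\nu_P(ab)=\nu_P(a^2b)=12,\qquad\nu_P(ac)=6.
\]
Suppose that $m\nu_P$ is the permutation character of a $G$-set $Y$, where $m>0$. Each of $b$, $ab$, $a^2b$ has square $c$, so the three sets $Y^b$, $Y^{ab}$, $Y^{a^2b}$ lie in $Y^c$. Any two of these elements generate $G$, so any two of the sets intersect in $Y^G$. Since $|Y^G|\leq|Y^{ac}|=6m$, we get
\[
18m=|Y^c|\ \geq\ \big|Y^b\cup Y^{ab}\cup Y^{a^2b}\big|=36m-2|Y^G|\ \geq\ 24m,
\]
a contradiction.
\end{proof}

The vertices of $P_2$ are fixed by $G$, so after a translation $P$ is invariant under a linear action on $\Z^{11}$. We also note that $P_1*P_2$ has a polynomial $H^*$-series, while its equivariant volume $11+4\theta-\varepsilon$ is not a character. The first polynomial $H^*$-series that are not effective were found by Clarke \cite{Clarke}; in his two examples the equivariant volume is still a permutation character.

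\section{Polynomial $H^*$-series give virtual permutation characters}\label{sec:virtual}

The hypothesis of Theorem \ref{thm:virtual} cannot be dropped: the equivariant volume of the prism $P_1$ takes the values $3,2,1$, and its inner product with the sign character is $-1/6$. The theorem also cannot be proved one coefficient at a time. The coefficient of $t$ in $H^*_P(t)$ is $\chi_P$ minus the character of $L$, and the character of a lattice need not lie in $\Perm(G)$ \cite[\S13.1]{Serre}. It does for $p$-groups, and we will reduce to that case.

\begin{theorem}[Ritter \cite{Ritter}, Segal \cite{Segal}]\label{thm:RS}
If $Q$ is a finite $p$-group, then the character of every representation of $Q$ over $\Q$ lies in $\Perm(Q)$.
\end{theorem}

For arbitrary groups we have the following standard fact.

\begin{lemma}\label{lem:torus}
If a finite group $Q$ acts on a lattice $\Lambda$, then $g\mapsto\det(1-g\mid\Lambda)$ lies in $\Perm(Q)$.
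\end{lemma}

\begin{proof}
This function is the alternating sum of the characters of the homology groups $\bigwedge^i\Lambda$ of the torus $\Lambda_\R/\Lambda$. Choose an invariant triangulation of the torus \cite{Illman} and subdivide it barycentrically. Now an element that preserves a simplex fixes it pointwise, so the chain groups are permutation modules. The Hopf trace formula gives the result.
\end{proof}

\subsection{Working at one prime}

Fix a prime $p$, and let $\Perm_p(G)$ be the $\Z_p$-span of $\Perm(G)$ in the ring of $\Z_p$-valued class functions. For $f\in\Perm_p(G)$, let $f^\infty$ be the indicator function of the set where $f$ is a $p$-adic unit. It is the limit of the powers $f^{(p-1)p^j}$. Ideals of $\Perm_p(G)$ are finitely generated $\Z_p$-modules, and hence are closed, so
\begin{equation}\label{eq:idem}
f^\infty\text{ lies in the ideal of }\Perm_p(G)\text{ generated by }f.
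\end{equation}

Each $g\in G$ is uniquely a product of commuting elements $g_p$, of $p$-power order, and $g_{p'}$, of order prime to $p$. Both are powers of $g$. A subgroup $Q$ is \emph{$p$-quasi-elementary} if it has a cyclic normal subgroup $B$ of order prime to $p$ such that $Q/B$ is a $p$-group. In that case $B$ is the set of elements of $Q$ of order prime to $p$. We let $e_Q$ be the indicator function of the set of $g\in Q$ such that $g_{p'}$ generates $B$.

The next lemma is a form of the induction theorems of Solomon \cite{Solomon} and Dress \cite{Dress}.

\begin{lemma}\label{lem:induction}
\leavevmode
\begin{enumerate}
\item If $Q$ is $p$-quasi-elementary, then $e_Q\in\Perm_p(Q)$.
\item Let $\chi$ be a $\Z_p$-valued class function on $G$. If $e_Q\cdot\chi|_Q\in\Perm_p(Q)$ for every $p$-quasi-elementary subgroup $Q$, then $\chi\in\Perm_p(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
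We use that $|X^g|\equiv|X^{g_{p'}}|\pmod p$ for any finite set $X$ on which $g$ acts.

1. Let $R$ be a Sylow $p$-subgroup of $Q$. Each subgroup $B'\leq B$ is normal in $Q$; let $f_{B'}$ be the permutation character of $Q/B'R$. If $g_{p'}\notin B'$, then $g_{p'}$ fixes no coset, and $f_{B'}(g)=0$. If $g_{p'}\in B'$, then $g_{p'}$ fixes all $[B:B']$ cosets, and $f_{B'}(g)$ is a unit. Therefore $e_Q=\prod_{B'\neq B}(1-f_{B'}^\infty)$, which lies in $\Perm_p(Q)$ by \eqref{eq:idem}.

2. Consider the ideal $J=\{f\in\Perm_p(G): f\chi\in\Perm_p(G)\}$. It contains $\Ind_Q^Ge_Q$ for every $p$-quasi-elementary $Q$, because $\chi\cdot\Ind_Q^Ge_Q=\Ind_Q^G(e_Q\cdot\chi|_Q)$.

Given $g\in G$, let $B=\langle g_{p'}\rangle$, and choose $Q$ so that $Q/B$ is a Sylow $p$-subgroup of $N_G(B)/B$. The function $e_Q$ equals $1$ on every conjugate of $g$ that lies in $Q$. Also, $g_{p'}$ fixes a coset $xQ$ exactly when $x$ normalizes $B$. Thus
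\[
(\Ind_Q^Ge_Q)(g)=|(G/Q)^g|\equiv|(G/Q)^{g_{p'}}|=[N_G(B):Q]\not\equiv0\pmod p.
\]
By \eqref{eq:idem}, for each $g$ there is a function $j_g\in J$ with $j_g(g)=1$. Then $\prod_g(1-j_g)=0$, so $1\in J$.
\end{proof}

\subsection{Evaluating at $t=1$}

\begin{restated}{thm:virtual}
If $H^*_P(t)$ is a polynomial, then $\nu_P\in\Perm(G)$.
\end{restated}

\begin{proof}
By Theorem \ref{thm:integer}, $\nu_P$ defines an element of the group of integer-valued class functions modulo $\Perm(G)$. An element of a finitely generated abelian group is zero if it becomes zero after tensoring with every $\Z_p$. So we may fix $p$ and prove that $\nu_P\in\Perm_p(G)$. By Lemma \ref{lem:induction}.2, we may also fix a $p$-quasi-elementary subgroup $Q$, with $B$ as above, and prove that $e_Q\cdot\nu_P|_Q\in\Perm_p(Q)$.

The group $Q$ acts on the lattices $L^B$ and $L/L^B$. Define a power series $E(t)$ of class functions on $Q$ by
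\[
E(t;g)=e_Q(g)\cdot\det(1-tg\mid L^B)\cdot\Ehr_P(t;g).
\]
Its coefficients lie in $\Perm_p(Q)$, because this is true of each factor. For the first factor this is Lemma \ref{lem:induction}.1, and for the third it holds by definition. The coefficients of the second are, up to sign, the characters of the exterior powers of $L^B$. These are representations of the $p$-group $Q/B$, so Theorem \ref{thm:RS} applies.

Suppose $e_Q(g)=1$, and put $q_g(t)=\det(1-tg\mid L/L^B)$, so that
\[
E(t;g)=H^*_P(t;g)/q_g(t).
\]
Since $g_{p'}$ generates $B$, it does not have the eigenvalue $1$ on $L/L^B$. Hence $q_g$ is, up to sign, a product of cyclotomic polynomials $\Phi_m$ with $m\notin\{1,p,p^2,\ldots\}$. For $m>1$, the number $\Phi_m(1)$ equals $\ell$ if $m$ is a power of a prime $\ell$, and equals $1$ otherwise. So $q_g(1)$ is a $p$-adic unit.

Let $q(t)\in\Z[t]$ be the product of the $q_g(t)$ over all $g$ with $e_Q(g)=1$. Since $H^*_P(t)$ is a polynomial, $q(t)E(t)$ is a polynomial with coefficients in $\Perm_p(Q)$. Evaluating at $t=1$ and dividing by the unit $q(1)$, we see that $E(1)\in\Perm_p(Q)$. Finally,
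\[
e_Q(g)\,\nu_P(g)=E(1;g)\cdot\det(1-g\mid L/L^B)\qquad\text{for all } g\in Q,
\]
and the last factor lies in $\Perm(Q)$ by Lemma \ref{lem:torus}.
\end{proof}

\section{Equivariant systems of parameters give permutation characters}\label{sec:perm}

Let $Z=\Spec S$ be the affine toric variety of the cone $C$. The group $G$ acts on $Z$ and on its dense torus $T=\Hom(L,\C^*)$, whose Lie algebra is $V=\Hom(L,\C)$. Choose $D$ so that $S$ is generated in degrees at most $D$. This embeds $Z$ equivariantly as a closed subvariety of $W=(S_1\oplus\cdots\oplus S_D)^*$. The grading gives an action of $\C^*$ on $W$, with positive weights, which preserves $Z$ and commutes with $G$.

Assume that $P$ has an equivariant system of parameters $U$. Dualizing $L_\C\cong U\subseteq S_1$ gives a $G$-equivariant linear map
\[
\varphi:W\to V\qquad\text{with}\qquad Z\cap\varphi^{-1}(0)=\{0\}.
\]
We will perturb $\varphi$ equivariantly so that this multiple zero splits into simple zeros. These will form the set $Y$. For a subgroup $K\leq G$, we write $r_K=\dim V^K$, which is also the rank of $L^K$.

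\subsection{Fixed points in the toric variety}

\begin{lemma}\label{lem:fixed}
Let $K$ be a subgroup of $G$.
\begin{enumerate}
\item The set $T^K=\Hom(L_K,\C^*)$ is smooth of pure dimension $r_K$. For $x\in T^K$, the tangent space $T_xZ$ is isomorphic to $V$ as a representation of $K$.
\item The set $Z^K\setminus T$ has dimension less than $r_K$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The abelian group $L_K$ has rank $r_K$. Multiplication by $x$ is a $K$-equivariant automorphism of the variety $T$ that carries $1$ to $x$.

2. The set $Z\setminus T$ is the disjoint union of the tori $O_F=\Hom(L\cap\Span F,\C^*)$ over the proper faces $F$ of $C$. If $O_F$ contains a $K$-fixed point, then $K$ preserves $F$, and $\dim O_F^K=\dim(\Span F)^K$. The sum of the vertices of $P$ is a $K$-fixed point in the interior of $C$, so it does not lie in $\Span F$. Hence $\dim(\Span F)^K<r_K$.
\end{proof}

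Let $Z(K)$ be the closure of $T^K$ in $Z$. It has pure dimension $r_K$, it is preserved by $\C^*$, and every equivariant map $W\to V$ sends it into $V^K$. The following count is in the spirit of Kouchnirenko's theorem \cite{Kouchnirenko}.

\begin{lemma}\label{lem:degree}
The map $\varphi:Z(K)\to V^K$ is finite of degree $v_K(P)$.
\end{lemma}

\begin{proof}
The map is homogeneous and vanishes only at the origin. So $\C[Z(K)]$ is a finitely generated graded module over $\C[V^K]$, which is a polynomial ring in $r_K$ variables of degree $1$. The degree of the map is the rank of this module.

Now $\C[Z(K)]$ is the image of $S$ in $\C[T^K]=\C[L_K]$. Its basis is the image $\Gamma$ of $C\cap L$ in $L_K$. Thus the rank is
\begin{equation}\label{eq:rank}
\lim_{t\to1^-}(1-t)^{r_K}\sum_{u\in\Gamma}t^{\hgt(u)}.
\end{equation}
Let $\overline\Gamma\subset L_K$ be the preimage of $C\cap\pi_K(L)$. The cone $C^K$ is spanned by the projections of the vertices of $P$. By subtracting images of vertices, we can therefore reduce any element of $\overline\Gamma$ to an element of $\overline\Gamma$ of bounded height. So $\overline\Gamma=\Gamma+\Gamma_0$ for a finite set $\Gamma_0$. The monoid $\Gamma$ generates the group $L_K$, so some $\gamma\in\Gamma$ satisfies $\gamma+\Gamma_0\subseteq\Gamma$, and then
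\[
\gamma+\overline\Gamma\subseteq\Gamma\subseteq\overline\Gamma.
\]
It follows that \eqref{eq:rank} is unchanged if we replace $\Gamma$ by $\overline\Gamma$. Each point of $C\cap\pi_K(L)$ has $|\tors L_K|$ preimages in $\overline\Gamma$, so by \eqref{eq:nvol} the limit is $v_K(P)$.
\end{proof}

\subsection{Equivariant perturbations}

Let $\mathcal E$ be the finite-dimensional vector space of $G$-equivariant polynomial maps $W\to V$ of degree less than $2|G|$. It contains $\varphi$.

\begin{lemma}\label{lem:jets}
If $x\in W$ has stabilizer $K$, then the linear map
\[
\mathcal E\to V^K\oplus\Hom_K(W,V),\qquad\psi\mapsto(\psi(x),\,d_x\psi)
\]
is surjective.
\end{lemma}

\begin{proof}
Let $(v,\alpha)$ be in the target. For each point $y\neq x$ in the orbit of $x$, choose an affine function that vanishes at $y$ and not at $x$. The product of their squares has degree at most $2|G|-2$. Multiplying it by a suitable affine map $W\to V$ gives a polynomial map $\psi_0$ with value $v$ and derivative $\alpha$ at $x$, whose value and derivative vanish at the other points of the orbit. Set
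\[
\psi(z)=\frac1{|K|}\sum_{g\in G}g\,\psi_0(g^{-1}z).
\]
Then $\psi\in\mathcal E$. The summands with $g\in K$ have value $v$ and derivative $\alpha$ at $x$, and the other summands have value and derivative $0$ there.
\end{proof}

We call $\psi\in\mathcal E$ \emph{transverse} if every zero $x$ of $\psi$ on $Z$ lies in $T$, and $d_x\psi:T_xZ\to V$ is an isomorphism for each such $x$.

\begin{proposition}\label{prop:transverse}
The transverse maps are dense in $\mathcal E$.
\end{proposition}

\begin{proof}
Fix a subgroup $K$. Consider the pairs $(x,\psi)\in Z\times\mathcal E$ such that $x$ has stabilizer $K$, $\psi(x)=0$, and transversality fails at $x$. They form a constructible set, which we split into two parts.

Suppose $x\notin T$. Such points vary in dimension at most $r_K-1$ by Lemma \ref{lem:fixed}.2. For each of them, the condition $\psi(x)=0$ has codimension $r_K$ in $\mathcal E$ by Lemma \ref{lem:jets}.

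Suppose $x\in T$. Such points vary in dimension at most $r_K$. Since $T_xZ$ is a direct summand of the $K$-representation $W$, Lemma \ref{lem:jets} shows that $\mathcal E$ surjects onto $V^K\oplus\Hom_K(T_xZ,V)$. By Lemma \ref{lem:fixed}.1, the space $\Hom_K(T_xZ,V)$ contains an isomorphism, so its singular elements form a proper closed subvariety. The condition on $\psi$ therefore has codimension at least $r_K+1$.

Both parts have dimension less than $\dim\mathcal E$. Projecting to $\mathcal E$ and letting $K$ vary, we conclude that the maps that are not transverse lie in a proper closed subvariety.
\end{proof}

\subsection{Counting the zeros}

\begin{restated}{thm:perm}
If $P$ has an equivariant system of parameters, there is a finite $G$-set $Y$ such that $|Y^K|=v_K(P)$ for every subgroup $K\leq G$. In particular, $\nu_P$ is the permutation character of $Y$.
\end{restated}

\begin{proof}
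Choose $G$-invariant Hermitian norms on $W$ and $V$. The map $\varphi$ has no zero on the compact set $\{x\in Z:|x|=1\}$. So there are $\delta>0$ and an open ball $\mathcal B\subset\mathcal E$ around $\varphi$ such that $|\psi|>\delta$ on this set for all $\psi\in\mathcal B$. Using Proposition \ref{prop:transverse}, choose a transverse map $\psi_1\in\mathcal B$, and let
\[
Y=\{x\in Z:|x|<1,\ \psi_1(x)=0\}.
\]
This is a finite $G$-invariant subset of $T$.

Fix a subgroup $K$, and consider the holomorphic map
\[
F:\{(x,\psi)\in Z(K)\times\mathcal B:|x|<1,\ |\psi(x)|<\delta\}\longrightarrow\{v\in V^K:|v|<\delta\}\times\mathcal B
\]
given by $F(x,\psi)=(\psi(x),\psi)$. It is proper by the choice of $\delta$. Its fibers are compact analytic subsets of an open ball, so they are finite. The target is a connected manifold, and the source is reduced and of the same pure dimension. Hence $F$ is a branched covering \cite[Chapter 7]{GR}. In particular, all fibers along which $F$ is a local biholomorphism have the same cardinality. We compare two such fibers.

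The first is the fiber over $(0,\psi_1)$. Since $Y\subset T$, it is in bijection with $Y\cap T^K=Y^K$. At each point $x\in Y^K$, the $K$-equivariant isomorphism $d_x\psi_1:T_xZ\to V$ restricts to an isomorphism from $(T_xZ)^K=T_xZ(K)$ to $V^K$. So $F$ is a local biholomorphism along this fiber.

The second is a fiber over a point $(v,\varphi)$. By Lemma \ref{lem:degree}, a generic $v\in V^K$ has $v_K(P)$ preimages under $\varphi$ in $Z(K)$, and $\varphi$ is a local biholomorphism at each of them. Acting by a small element of $\C^*$, we may assume that $|v|<\delta$ and that all of these preimages have norm less than $1$.

We conclude that $|Y^K|=v_K(P)$. Taking $K=\langle g\rangle$ and using Theorem \ref{thm:integer}, we get $|Y^g|=\nu_P(g)$.
\end{proof}

\section{Closing remarks}\label{sec:closing}

\subsection{Even dilates of the permutahedron}

Let $S_n$ act on the permutahedron $\Pi_n$, and let $k$ be a positive even integer. Each coordinate of the barycenter of a face of $\Pi_n$ is an average of consecutive integers, so it lies in $\frac12\Z$. The barycentric subdivision of $k\Pi_n$ is therefore an invariant regular lattice triangulation.

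Suppose $\sigma$ has cycle lengths $l_1,\ldots,l_m$. By \cite{ASV}, the polytope $\Pi_n^\sigma$ has dimension $m-1$ and volume $n^{m-2}\gcd(l_1,\ldots,l_m)$, where a primitive parallelotope has volume $1$. The dilate $k\Pi_n^\sigma$ contains a lattice point, namely its center, and $\det(1-\sigma\mid L/L^\sigma)=l_1\cdots l_m$. Now \eqref{eq:split} and Corollary \ref{cor:perm} give the following.

\begin{corollary}
For every positive even $k$, there is a finite $S_n$-set on which each permutation with cycle lengths $l_1,\ldots,l_m$ has exactly
\[
k^{m-1}\,(m-1)!\;n^{m-2}\,\gcd(l_1,\ldots,l_m)\;l_1\cdots l_m
\]
fixed points.
\end{corollary}

\subsection{A complete toric variety without a permutation basis}

For a smooth Fano polytope, the equivariant volume is the character of the cohomology of the associated toric variety \cite[Proposition 8.1]{Sta11}. By \cite{GQSX}, that cohomology is a permutation representation for all smooth projective toric varieties. Projectivity cannot be omitted.

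\begin{theorem}\label{thm:toric}
There is a smooth complete fan $\Sigma$ of dimension $80$, invariant under an action of $S_6$ by lattice automorphisms, such that $H^*(X_\Sigma;\Q)$ is not a permutation representation of $S_6$.
\end{theorem}

\begin{proof}
Let $k=16$ and $N=\big(\Z^6/\Z(1,\ldots,1)\big)^k$, with the diagonal action of $S_6$. Write $u_{ij}$ for the image of the $i$th basis vector in the $j$th factor. We construct the fan, compute some traces, and show that no $S_6$-set has those traces.

\medskip\noindent
\emph{A. The fan.} The fan of $(\PP^5)^k$ consists of the cones $\cone(u_{ij}:i\in A_j)$, for proper subsets $A_1,\ldots,A_k$ of $\{1,\ldots,6\}$. Let $\Sigma'$ be the subfan where $|A_j|\leq4$ for all $j$. A vector lies in the support $|\Sigma'|$ exactly when, in each of the $k$ factors, its smallest coordinate occurs at least twice.

For $1\leq i\leq6$, let $V_i=\Span(u_{i1},\ldots,u_{ik})$. Let $\Sigma_i$ be the copy of the fan of $\PP^k$ in $V_i$ with rays $u_{i1},\ldots,u_{ik}$, and $-\sum_ju_{ij}$. Distinct subspaces $V_i$ meet only at $0$. Also, $V_i\cap|\Sigma'|=\cone(u_{i1},\ldots,u_{ik})$, and this is a cone of both $\Sigma_i$ and $\Sigma'$. Therefore
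\[
\Sigma_0=\Sigma'\cup\Sigma_1\cup\cdots\cup\Sigma_6
\]
is a fan. It is smooth and $S_6$-invariant.

By Sumihiro's completion theorem \cite{Sumihiro}, $\Sigma_0$ is a subfan of a complete rational fan. The common refinement of all $S_6$-translates of that fan is invariant, and it still contains $\Sigma_0$. Apply functorial resolution of singularities \cite[Chapter 3]{Kollar} to its toric variety. The resolution is equivariant for both the torus and $S_6$, and it is an isomorphism over the smooth locus. We obtain a smooth complete invariant fan $\Sigma\supseteq\Sigma_0$.

\medskip\noindent
\emph{B. The traces.} The trace of $g$ on $H^*(X_\Sigma;\Q)$ is
\[
\chi(g)=\sum_{\tau\in\Sigma\,:\,g\tau=\tau}\det(1-g\mid N_\R/\Span\tau).
\]
This holds for every invariant complete simplicial rational fan; it is the case $t=1$ of \cite[Theorem 1.1]{Gui}. A cone preserved by $g$ has a $g$-fixed point in its relative interior. So if the support of a subfan contains $N_\R^g$, then that subfan contains every cone in the sum.

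Suppose $g\in S_6$ is a derangement. Every coordinate of a $g$-fixed vector is repeated within its factor, so $N_\R^g\subseteq|\Sigma'|$. Hence $\chi(g)$ equals the trace of $g$ on the cohomology of $(\PP^5)^k$, where $S_6$ acts trivially. Thus $\chi(g)=6^k$.

Suppose $h$ is a $5$-cycle fixing $i$. Then $N_\R^h=V_i$, so only the cones of $\Sigma_i$ occur. Its $k+1$ maximal cones contribute $5^k$ each, and its other cones contribute $0$. Thus $\chi(h)=(k+1)5^k$.

\medskip\noindent
\emph{C. The contradiction.} Suppose $\chi$ is the permutation character of $Y$, and let $g$ be a $6$-cycle. Since $g$, $g^2$, and $g^3$ are derangements, the inclusions $Y^g\subseteq Y^{g^2}$ and $Y^g\subseteq Y^{g^3}$ are equalities. So $Y^g$ is preserved by the centralizers of $g^2$ and $g^3$, which have orders $18$ and $48$. They generate a subgroup of order divisible by $144$, hence of index $1$ or $5$. As $S_6$ has no subgroup of index $5$, the set $Y^g$ is $S_6$-invariant.

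The kernel of the action on $Y^g$ is a normal subgroup containing the odd permutation $g$, so it is all of $S_6$. In particular $Y^g\subseteq Y^h$, and $6^{16}\leq17\cdot5^{16}$. This is false, because $(6/5)^{16}>18$.
\end{proof}

\subsection{Two questions that remain open}

Stanley's original question \cite[Question 11.1]{Stembridge} concerns complete simplicial fans with a \emph{proper} action, meaning that an element that preserves a cone fixes it pointwise. The answer is positive for cyclic groups \cite{Browder} and for smooth projective fans \cite{GQSX}. The action in Theorem \ref{thm:toric} is not proper, so we have not answered that question. We have shown that a positive answer for nonprojective fans would have to use properness.

There is a parallel gap for polytopes. An invariant lattice triangulation makes $H^*_P(t)$ effective even when it is not regular \cite[Theorem 1.4]{Sta23}, and then $\nu_P\in\Perm(G)$ by Theorem \ref{thm:virtual}. We do not know whether $\nu_P$ must be a permutation character in that case.

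{\small
\begin{thebibliography}{99}

\bibitem{ASV} F.~Ardila, A.~Schindler, and A.~R.~Vindas-Mel\'endez, \emph{The equivariant volumes of the permutahedron}, Discrete Comput. Geom. \textbf{65} (2021); arXiv:1803.02377.

\bibitem{ASuV} F.~Ardila, M.~Supina, and A.~R.~Vindas-Mel\'endez, \emph{The equivariant Ehrhart theory of the permutahedron}, Proc. Amer. Math. Soc. \textbf{148} (2020), 5091--5107.

\bibitem{Browder} J.~Browder, \emph{Representations of cyclic groups acting on complete simplicial fans}, arXiv:0810.5520.

\bibitem{Clarke} O.~Clarke, \emph{The equivariant Ehrhart theory of polytopes with order-two symmetries: Part II}, arXiv:2610.17988.

\bibitem{CK} O.~Clarke and M.~K\"olbl, \emph{Equivariant Ehrhart theory of hypersimplices}, arXiv:2412.06524.

\bibitem{Dress} A.~Dress, \emph{A characterisation of solvable groups}, Math. Z. \textbf{110} (1969), 213--217.

\bibitem{EKS} S.~Elia, D.~Kim, and M.~Supina, \emph{Techniques in equivariant Ehrhart theory}, arXiv:2205.05900.

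\bibitem{GR} H.~Grauert and R.~Remmert, \emph{Coherent analytic sheaves}, Springer, 1984.

\bibitem{Gui} T.~Gui, \emph{Complete simplicial fans, Stanley--Reisner rings, and equivariant h-polynomials}, arXiv:2605.15061.

\bibitem{GQSX} T.~Gui, C.~Qin, K.~Shen, and R.~Xiong, \emph{Permutation representations on cohomology of toric varieties}, arXiv:2609.06597.

\bibitem{Illman} S.~Illman, \emph{Smooth equivariant triangulations of $G$-manifolds for $G$ a finite group}, Math. Ann. \textbf{233} (1978), 199--220.

\bibitem{Kollar} J.~Koll\'ar, \emph{Lectures on resolution of singularities}, Princeton University Press, 2007.

\bibitem{Kouchnirenko} A.~G.~Kouchnirenko, \emph{Poly\`edres de Newton et nombres de Milnor}, Invent. Math. \textbf{32} (1976), 1--31.

\bibitem{Ritter} J.~Ritter, \emph{Ein Induktionssatz f\"ur rationale Charaktere von nilpotenten Gruppen}, J. Reine Angew. Math. \textbf{254} (1972), 133--151.

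\bibitem{Roberts} M.~Roberts, \emph{Equivariant Milnor numbers and invariant Morse approximations}, J. London Math. Soc. (2) \textbf{31} (1985), 487--500.

\bibitem{Segal} G.~Segal, \emph{Permutation representations of finite $p$-groups}, Quart. J. Math. Oxford (2) \textbf{23} (1972), 375--381.

\bibitem{Serre} J.-P.~Serre, \emph{Linear representations of finite groups}, Springer, 1977.

\bibitem{Solomon} L.~Solomon, \emph{The representation of finite groups in algebraic number fields}, J. Math. Soc. Japan \textbf{13} (1961), 144--164.

\bibitem{Sta11} A.~Stapledon, \emph{Equivariant Ehrhart theory}, Adv. Math. \textbf{226} (2011), 3622--3654.

\bibitem{Sta23} A.~Stapledon, \emph{Equivariant Ehrhart theory, commutative algebra and invariant triangulations of polytopes}, arXiv:2311.17273.

\bibitem{Stembridge} J.~R.~Stembridge, \emph{Some permutation representations of Weyl groups associated with the cohomology of toric varieties}, Adv. Math. \textbf{106} (1994), 244--301.

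\bibitem{Sumihiro} H.~Sumihiro, \emph{Equivariant completion}, J. Math. Kyoto Univ. \textbf{14} (1974), 1--28.

\end{thebibliography}
}

\end{document}
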